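# A short proof of Szemerédi's theorem by a random line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, finite, self-contained proof of the density Hales–Jewett theorem, and hence of Szemerédi's theorem. The proofs of Polymath and of Dodos, Kanellopoulos and Tyros consist of a correlation step and a tiling step. We keep the tiling step and replace the whole correlation step by a short computation with one explicitly defined random line. The proof uses no colouring theorem, regularity lemma, uniformity norm, equal-slices measure or limit object.

## 1. Introduction

Write $[k]=\{1,\dots,k\}$. We prove the following theorem.

**Theorem A (Szemerédi [15]).** For every $k\ge1$ and $0<\delta\le1$ there is $N_0(k,\delta)$ such that, for $N\ge N_0(k,\delta)$, every $A\subseteq[N]$ with $|A|\ge\delta N$ contains a $k$-term arithmetic progression with nonzero common difference.

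Let $\ell$ be a word of length $n$ over $[k]\cup\{*\}$, and let $\ell(i)$ be the word obtained by replacing every $*$ by $i$. If $\ell$ contains a $*$, then $\{\ell(1),\dots,\ell(k)\}$ is a *line* in $[k]^n$. Let $d_k(n)$ be the largest density $|A|/k^n$ of a line-free set $A\subseteq[k]^n$. Theorem A follows in a few lines from the density Hales–Jewett theorem.

**Theorem B (Furstenberg–Katznelson [8]).** For every $k\ge1$, we have $d_k(n)\to0$ as $n\to\infty$.

### Previous proofs

Szemerédi's combinatorial proof was followed by Furstenberg's ergodic proof [7], Gowers's Fourier-analytic proof [9], and proofs by hypergraph removal. Tao [16] made the ergodic proof finite, using uniformity norms, almost periodicity norms, energy increments and van der Waerden's theorem. Jin [11] simplified Szemerédi's argument using three levels of nonstandard analysis. A separate line of work seeks good bounds, and quasipolynomial bounds were recently announced in [13].

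Gowers [10] names two candidates for the simplest known proof. One is the hypergraph-limit proof of Elek and Szegedy [6], which uses measure theory on ultraproducts. The other is Polymath's proof of Theorem B [14], as simplified by Dodos, Kanellopoulos and Tyros [3]. (Austin [2] gave a related infinitary proof.) We take [3] as our benchmark.

Both [14] and [3] use induction on $k$, with two steps.

1. **Correlation.** On some subspace, a dense line-free set has increased density on an intersection of "insensitive" sets.
2. **Tiling.** Such an intersection can be almost partitioned into subspaces.

Correlation is the more complicated step; see Klazar's exposition [12]. Polymath proves it through the equal-slices measure and a counting version of Theorem B for $k-1$ letters. In [3] it takes Lemmas 7, 8 and 10 and Corollary 11, and it rests on the Graham–Rothschild theorem, which is quoted there without proof.

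The closest precursor of our argument is a later proof by Dodos and Tyros [5]. They compare the probability that $j$ points of a line lie in a random set with the $j$th power of the density. A discrepancy then forces correlation with insensitive sets. Their comparison needs a stationarity hypothesis, which again comes from the Graham–Rothschild theorem.

### What is new

We construct a random line from $k$ independent uniform blocks. As a function of block $j$ alone, the $j$th point of the line runs through a full subcube, while every other point fails to distinguish two letters. This holds exactly and for all $j$ at once, so no stationarity is needed. The tiling lemma then gives directly
$$
\lim_{N\to\infty}d_k(N)\ \le\ d_k(m)-\frac{d_k(m)^k}{k}\qquad\text{for every }m,
$$
which forces the limit to be zero.

This argument is Proposition 4. It replaces Lemmas 7, 8 and 10 and Corollary 11 of [3], together with the Graham–Rothschild theorem. Sperner's theorem is not needed either, because the induction starts at $k=1$.

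The only other ingredients are the three lemmas of Section 3. They are known, and [3] needs their counterparts too. We prove them in full, so no result is quoted anywhere in the proof. Section 5 also recovers the two further features of [16]: the counting form of Theorem A and an explicit bound.

## 2. Notation

We write $\mu$ for density in the relevant cube. All random choices are uniform, and $0<\varepsilon<1$. "Large" means larger than a threshold that depends only on $k$ and the numerical parameters of the statement.

Take a word of length $n$ over $[k]\cup\{*_1,\dots,*_m\}$ in which every $*_i$ occurs. Substituting letters for the $*_i$ gives an injection $[k]^m\to[k]^n$. Its image is an *$m$-subspace*, which we identify with $[k]^m$. Points are $0$-subspaces, lines are $1$-subspaces, and a subspace of a subspace is a subspace.

Given a set $I$ of coordinates and a word $y$ on the remaining coordinates, the *section* of $A\subseteq[k]^n$ at $y$ is
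$$A_y=\{w\in[k]^I:(w,y)\in A\}.$$
A line-free set has density at most $d_k(m)$ on every $m$-subspace. Averaging over sections shows that $d_k(n)$ is nonincreasing in $n$.

For distinct letters $a,b$, let $x^{b\to a}$ be the word $x$ with every $b$ replaced by $a$. Following [14], call $D\subseteq[k]^n$ *$ab$-insensitive* if membership of $x$ in $D$ depends only on $x^{b\to a}$. Equivalently, changing a single $a$ to $b$, or a single $b$ to $a$, never affects membership. This property passes to complements, sections and restrictions to subspaces. Call $D$ *insensitive* if it is $ab$-insensitive for some $a\ne b$.

We use the following averaging fact without comment: a $[0,1]$-valued random variable with mean at least $2\eta$ is at least $\eta$ with probability at least $\eta$.

We prove Theorem B by induction on $k$. The single point of $[1]^n$ is a line, so $d_1(n)=0$ for $n\ge1$. **In Sections 3 and 4, fix $k\ge2$ and assume that $d_{k-1}(n)\to0$.**

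## 3. Tiling

The first lemma is essentially [3, Lemma 4]. For second-moment versions, see [4].

**Lemma 1.** Let $s\ge1$ and let $n$ be large in terms of $s,\varepsilon$. For every $A\subseteq[k]^n$ there is a set $I$ of $s$ coordinates such that
$$\mathbb P_y(w\in A_y)\ge\mu(A)-\varepsilon\qquad\text{for every }w\in[k]^I.$$

*Proof.* Take $T=\lceil k^s/\varepsilon^2\rceil$ disjoint sets $I_1,\dots,I_T$ of $s$ coordinates. Put $f=1_A-\mu(A)$, and let $f_t(x)$ be the average of $f$ over the words that agree with $x$ on $I_t$.

The $f_t$ are independent with mean zero, and $\mathbb E ff_t=\mathbb Ef_t^2$. Therefore
$$0\le\mathbb E\Big(f-\sum_t f_t\Big)^2\le 1-\sum_t\mathbb Ef_t^2 .$$
So some $t$ has $\mathbb Ef_t^2\le\varepsilon^2k^{-s}$. Since $f_t$ depends on only $s$ coordinates, $|f_t|\le\varepsilon$ everywhere. Take $I=I_t$. ∎

The next lemma is the standard passage from lines to subspaces; compare [3, Proposition 3 and Corollary 5]. It is the only place where we invoke the hypothesis on $k-1$.

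**Lemma 2.** Let $m\ge0$ and let $n$ be large in terms of $m,\varepsilon$. Every insensitive $D\subseteq[k]^n$ with $\mu(D)\ge\varepsilon$ contains an $m$-subspace.

*Proof.* We induct on $m$, the case $m=0$ being trivial. Relabel the letters so that $D$ is $1k$-insensitive. Choose $s$ with $d_{k-1}(s)<\varepsilon/4$. Lemma 1 gives a set $I$ of $s$ coordinates with $\mathbb P_y(w\in D_y)\ge\varepsilon/2$ for all $w\in[k]^I$.

Average this over $w\in[k-1]^I$. For at least an $\varepsilon/4$ fraction of the $y$, the section $D_y$ has density at least $\varepsilon/4$ on $[k-1]^I$. Such a section contains a line $\{\ell(1),\dots,\ell(k-1)\}$ of $[k-1]^I$. By insensitivity it also contains $\ell(k)$.

There are at most $(k+1)^s$ lines in $[k]^I$. Hence for one of them, say $L$, the set $D'=\{y:L\subseteq D_y\}$ has density at least $\varepsilon/(4(k+1)^s)$. The set $D'$ is $1k$-insensitive, so by induction it contains an $(m-1)$-subspace $V$. Then $L\times V$ is an $m$-subspace contained in $D$. ∎

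The third lemma is Polymath's tiling lemma [14], which descends from an argument of Ajtai and Szemerédi [1]. Compare [3, Lemma 12 and Corollary 13].

**Lemma 3.** Let $r,m\ge1$ and let $n$ be large in terms of $r,m,\varepsilon$. Let $D_1,\dots,D_r\subseteq[k]^n$ be insensitive, possibly for different pairs of letters. Then all but an $\varepsilon$ fraction of $[k]^n$ can be covered by disjoint $m$-subspaces, on each of which every $1_{D_i}$ is constant.

*Proof.* First let $r=1$ and put $\eta=\varepsilon/4$. It suffices to delete disjoint $m$-subspaces from an $ab$-insensitive set $D$ until the remainder has density less than $2\eta$. We then apply this to $D_1$ and to its complement.

By Lemma 2, choose $M$ so that every insensitive subset of $[k]^M$ of density at least $\eta$ contains an $m$-subspace. Fix an ordering of the $m$-subspaces of $[k]^M$. Take $T=\lfloor k^M/\eta\rfloor+1$ disjoint blocks $I_1,\dots,I_T$ of $M$ coordinates. Starting with $R=D$, perform the following rounds for $t=1,\dots,T$.

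> *Round $t$.* For every word $y$ on the coordinates outside $I_t$, delete from the section $R_y\subseteq[k]^{I_t}$ the first $m$-subspace that it contains, if there is one.

We claim that at the start of round $t$, membership in $R$ is unaffected by a change $a\leftrightarrow b$ at any coordinate of $I_t\cup\dots\cup I_T$. This is true for $t=1$. Suppose it is true for $t$, and let $y,y'$ differ by such a change in a block after $I_t$. Then $R_y=R_{y'}$, so round $t$ deletes the same set from both sections. This proves the claim for $t+1$.

In particular, all the sections examined in round $t$ are insensitive. If $\mu(R)\ge2\eta$ at the start of that round, then at least an $\eta$ fraction of them have density at least $\eta$. Each of these loses a subspace, so $\mu(R)$ falls by at least $\eta k^{-M}$. This cannot happen $T$ times, so in the end $\mu(R)<2\eta$.

For $r>1$ we use induction. Let $n'$ be large enough for the parameters $(r-1,m,\varepsilon/2)$. Apply the case of one set to $D_r$, with subspaces of dimension $n'$ and error $\varepsilon/2$. Inside each resulting subspace, apply the induction hypothesis to the restrictions of $D_1,\dots,D_{r-1}$. ∎

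We need just one consequence. In the setting of Lemma 3, put $D=D_1\cap\dots\cap D_r$. Then every line-free $B\subseteq[k]^n$ satisfies
$$
\mu(B\setminus D)\le d_k(m)\,\bigl(1-\mu(D)\bigr)+\varepsilon. \tag{1}
$$
Indeed, each subspace of the tiling lies either inside $D$ or outside $D$. Those outside have total density at most $1-\mu(D)$, and $B$ has density at most $d_k(m)$ on each of them. The uncovered points contribute at most $\varepsilon$.

## 4. The random line

**Proposition 4.** Let $m\ge1$ and $\beta=d_k(m)$. If $N$ is large in terms of $m,\varepsilon$, then
$$d_k(N)\le\beta-\frac{\beta^k}{k}+3\varepsilon.$$

*Proof.* Fix $n$ so large that $(1-1/k)^{kn}\le\varepsilon$ and (1) holds with $r=k-1$. Then (1) also holds for fewer sets, because the whole cube is insensitive.

Let $N\ge m$ be large, and let $A\subseteq[k]^N$ be line-free with density $\alpha=d_k(N)\le\beta$. Lemma 1 gives a set $I$ of $kn$ coordinates such that
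$$\mathbb P_y(w\in A_y)\ge\alpha-\varepsilon\qquad\text{for every }w\in[k]^I. \tag{2}$$

Split $I$ into $k$ blocks of length $n$. Choose $x=(x_1,\dots,x_k)\in([k]^n)^k$ and $y$ independently at random. **Form the word $\ell_x$ by replacing, for each $j$, every letter $j$ in the block $x_j$ by $*$.** Thus
$$\ell_x(i)=\bigl(x_1^{1\to i},\,x_2^{2\to i},\,\dots,\,x_k^{k\to i}\bigr),\qquad\text{where }x_i^{i\to i}=x_i.$$
For example, when $k=3$ the three points are
$$
\begin{array}{rlll}
\ell_x(1)=&(\,x_1,&x_2^{2\to1},&x_3^{3\to1}\,),\\
\ell_x(2)=&(\,x_1^{1\to2},&x_2,&x_3^{3\to2}\,),\\
\ell_x(3)=&(\,x_1^{1\to3},&x_2^{2\to3},&x_3\,).
\end{array}
$$
Let $E_i$ be the event $\ell_x(i)\in A_y$. Put $p_j=\mathbb P(E_1\cap\dots\cap E_j)$ and $p_0=1$. These events have three properties.

**(a)** $\mathbb P(E_j)\ge\alpha-\varepsilon$ for every $j$. This follows by applying (2) for each fixed $x$.

**(b)** $p_k\le\varepsilon$. Since $A_y$ is line-free, all the $E_i$ can occur only if $\ell_x$ contains no $*$. That has probability $(1-1/k)^{kn}$.

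**(c)** Fix $y$ and every block except $x_j$, and regard the events as subsets of the cube $[k]^n$ in which $x_j$ varies. Then $E_j$ is a section of $A$, so it is line-free. For $i\ne j$, membership in $E_i$ depends only on $x_j^{j\to i}$, so $E_i$ is insensitive.

By (c), we may apply (1) in the variable $x_j$, with $B=E_j$ and $D=E_1\cap\dots\cap E_{j-1}$. Averaging over $y$ and the other blocks gives
$$\mathbb P(E_j)-p_j\le\beta(1-p_{j-1})+\varepsilon\qquad(1\le j\le k).$$
Put $\gamma=\beta-\alpha+2\varepsilon>0$. By (a), the last inequality implies
$$p_j\ge\beta p_{j-1}-\gamma .$$
Since $p_0=1$ and $0\le\beta\le1$, it follows that $p_k\ge\beta^k-k\gamma$. Now (b) gives $\beta^k-k\gamma\le\varepsilon$, and hence
$$\alpha\le\beta-\frac{\beta^k}{k}+2\varepsilon+\frac{\varepsilon}{k}.\qquad∎$$

**Proof of Theorem B.** Given $0<\delta\le1$, put $\varepsilon=\delta^k/(6k)$. Whenever $d_k(m)\ge\delta$, Proposition 4 supplies $N$ with
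$$d_k(N)\le d_k(m)-\frac{\delta^k}{2k}.$$
Starting from $m=1$, after at most $2k/\delta^k$ applications we reach a dimension $n$ with $d_k(n)<\delta$. Since $d_k$ is nonincreasing, this completes the induction on $k$. ∎

## 5. Szemerédi's theorem

**Proof of Theorem A.** We may assume $k\ge2$. Choose $n$ with $d_k(n)<\delta/2$. The bijection
$$[k]^n\to[k^n],\qquad w\mapsto1+\sum_{t=1}^n(w_t-1)k^{t-1},$$
sends lines to $k$-term progressions with positive common difference. So a set $A\subseteq[N]$ with no such progression has density less than $\delta/2$ on every interval of $k^n$ integers.

Split $[N]$ into such intervals and a remainder of fewer than $k^n$ integers. If $N\ge2k^n/\delta$, then $|A|<\delta N/2+k^n\le\delta N$. ∎

### The counting form

Tao also states the theorem in the following form [16, Theorem 2.4]. We include the usual deduction, due to Varnavides [17].

**Corollary 5.** For $k\ge1$ and $0<\delta\le1$ there is $c(k,\delta)>0$ with the following property. For every large prime $N$ and every $f:\mathbb Z_N\to[0,1]$ of mean at least $\delta$,
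$$\mathbb E_{x,r\in\mathbb Z_N}\prod_{j=0}^{k-1}f(x+jr)\ge c(k,\delta).$$

*Proof.* We may assume $k\ge2$. Put $L=N_0(k,\delta/4)$ and let $N\ge L$ be prime. The set $A=\{f\ge\delta/2\}$ has density at least $\delta/2$.

Choose $x,r\in\mathbb Z_N$ at random. With probability at least $\delta/4$, the set $\{t\in[L]:x+tr\in A\}$ has at least $\delta L/4$ elements. In that case it contains a progression $a,a+s,\dots,a+(k-1)s$ with $1\le s<L$. Some fixed pair $(a,s)$ therefore works with probability at least $\delta/(4L^2)$.

For that pair, $(x+ar,sr)$ is uniform on $\mathbb Z_N^2$. So we may take $c(k,\delta)=(\delta/2)^k\,\delta/(4L^2)$. ∎

### Explicit bounds

Every threshold can be read off from the proofs. Suppose that $d_{k-1}(H(\delta))<\delta$ for all $\delta$; for $k=2$ take $H=1$.

- Lemma 1 holds for $n\ge U(s,\varepsilon)=s\lceil k^s/\varepsilon^2\rceil$.
- Lemma 2 holds for $n\ge S(m,\varepsilon)$, where $S(0,\varepsilon)=1$ and, with $s=H(\varepsilon/4)$,
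$$S(m,\varepsilon)=U(s,\varepsilon/2)+S\Bigl(m-1,\frac{\varepsilon}{4(k+1)^s}\Bigr).$$
- Lemma 3 holds for $n\ge Q_r(m,\varepsilon)$, where, with $M=S(m,\varepsilon/4)$,
$$Q_1(m,\varepsilon)=M\bigl(\lfloor4k^M/\varepsilon\rfloor+1\bigr),\qquad Q_r(m,\varepsilon)=Q_1\bigl(Q_{r-1}(m,\varepsilon/2),\varepsilon/2\bigr).$$
- Proposition 4 holds for $N\ge U(kn,\varepsilon)$, where $n=Q_{k-1}(m,\varepsilon)+\lceil1/\varepsilon\rceil$.

Set $\varepsilon=\delta^k/(6k)$ and iterate the last map $m\mapsto U(kn,\varepsilon)$ a total of $\lceil2k/\delta^k\rceil$ times, starting at $m=1$. The result is a dimension in which $d_k<\delta$, so $N_0(k,\delta)$ and $c(k,\delta)$ are explicit. As in [3], [14] and [16], these bounds are extremely weak, and we claim no quantitative improvement.
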